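\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\WR}{\mathcal{WR}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\K}{\mathcal K}
\renewcommand{\L}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\renewcommand{\P}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathcal Z}
\newcommand{\sU}{\mathscr U}
\newcommand{\sN}{\mathscr N}
\newcommand{\ca}{\curvearrowright}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}
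\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\diag}{diag}

\title{Virtual isomorphisms and Jones index sets of property (T)\\ wreath-like product factors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chifan and Lim classified the virtual isomorphisms between the II$_1$ factors of a large class of property (T) wreath-like product groups. They deduced that there is a continuum of pairwise non-stably isomorphic property (T) group factors whose Jones index set is $\mathbb N$. We give a short proof of both theorems in their full generality. We regard a finite index bimodule as a unitary representation of the product of the two groups, and show directly that each irreducible one is induced from a finite dimensional representation. The examples come from a Rips construction and one cyclic Dehn filling, with no computation of outer automorphism groups.
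\end{abstract}

\section{Introduction}

The Jones index set $\mathscr I(\M)$ of a II$_1$ factor $\M$ consists of the finite values taken by the index $[\M:\M_0]$ of its subfactors. Jones \cite{Jon83} proved that it lies in $\{4\cos^2(\pi/n)\mid n\geq 3\}\cup[4,\infty)$, with equality for the hyperfinite factor. When $\M$ has property (T), the set $\mathscr I(\M)$ is countable by a theorem of Popa \cite{Pop86}. De la Harpe \cite[Problem 5]{dlH95} asked for its computation in the case $\M=\L(G)$, with $G$ an ICC property (T) group.

Chifan, Ioana, Osin and Sun \cite{CIOS24} showed that $\mathscr I(\L(G))\subseteq\mathbb N$ for certain wreath-like products $G$. Chifan and Lim \cite{CL25} extended this to a wider class and obtained the first complete computation of such a set. More recently, the preprint \cite{OAI26} has described finite index bimodules for property (T) lattices, by boundary methods that play no role here. The purpose of this paper is to give a simpler proof of the two main theorems of \cite{CL25}.

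\subsection{Main results}

Let $A,B$ be countable groups and let $B$ act on a countable set $I$. As in \cite{CIOS23a}, we write $G\in\WR(A,B\ca I)$, and call $G$ a \emph{wreath-like product}, if there is an exact sequence
$$1\to A^{(I)}=\bigoplus_{i\in I}A_i\to G\stackrel{\kappa}{\to}B\to 1$$
with $A_i\cong A$ and $gA_ig^{-1}=A_{\kappa(g)i}$ for all $g\in G$ and $i\in I$. A \emph{virtual $*$-isomorphism} is a unital embedding $\Theta:\M\to\Nn^t$ of II$_1$ factors whose image has finite index.

We denote by $u_g\in\L(G)$ and $v_h\in\L(H)$ the canonical unitaries. Given a finite index subgroup $K\leq G$ and homomorphisms $\gamma:K\to H$ and $\rho:K\to\sU_s(\mathbb C)$, we put $\pi_{\gamma,\rho}(g)=v_{\gamma(g)}\otimes\rho(g)$. Induction gives a homomorphism $\Ind_K^G(\pi_{\gamma,\rho}):G\to\sU(\L(H)\otimes\mathbb M_{s[G:K]}(\mathbb C))$.

\begin{main}[\cite{CL25}]\label{A}
Let $G\in\WR(A,B\ca I)$ and $H\in\WR(C,D\ca J)$ have property (T). Assume that $A$ and $C$ are nontrivial and abelian, and that both actions are faithful with infinite orbits. Assume also that each of $B$ and $D$ is a nonparabolic ICC subgroup of a finitely generated group which is hyperbolic relative to finitely many residually finite subgroups.

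If $t>0$ and $\Theta:\L(G)\to\L(H)^t$ is a virtual $*$-isomorphism, then $t\in\mathbb N$. Moreover, there are finite index subgroups $K_1,\dots,K_m\leq G$, injective homomorphisms $\gamma_i:K_i\to H$ with finite index images, representations $\rho_i:K_i\to\sU_{s_i}(\mathbb C)$ and a unitary $w\in\L(H)\otimes\mathbb M_t(\mathbb C)$ such that
$$w\Theta(u_g)w^*=\diag\big(\Ind_{K_1}^G(\pi_{\gamma_1,\rho_1})(g),\dots,\Ind_{K_m}^G(\pi_{\gamma_m,\rho_m})(g)\big)\quad\text{for all }g\in G,$$
$$t=\sum_{i=1}^m s_i[G:K_i]\qquad\text{and}\qquad[\L(H)^t:\Theta(\L(G))]=t\sum_{i=1}^m s_i[H:\gamma_i(K_i)].$$
\end{main}

\begin{main}[\cite{CL25}]\label{B}
There is a continuum of ICC property (T) groups $G_j$ satisfying the hypotheses of Theorem \ref{A} such that the factors $\L(G_j)$ are pairwise not stably isomorphic and $\mathscr I(\L(G_j))=\mathbb N$. Every positive integer is the index of an irreducible subfactor of $\L(G_j)$.
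\end{main}

Our proof of Theorem \ref{A} takes place on the bimodule $\Hh$ of $\Theta$, which we may assume irreducible. It has three steps.
\begin{enumerate}
\item We show that $\L(A^{(I)})$ intertwines into $\L(C^{(J)})$. The Pimsner--Popa inequality provides corners in which $\L(A^{(I)})$ is maximal abelian, and there the normalizer dichotomies apply. This replaces the analysis of maximal abelian subalgebras and Pimsner--Popa bases in \cite[Section 2.4]{CL25}, as well as \cite[Proposition 3.6]{CIK15}.
\item We untwist the joint spectrum of these two abelian algebras by cocycle superrigidity. We never conjugate one algebra into the other, and we do not need the orbit equivalence rigidity theorem \cite[Theorem 4.1]{CIOS23a}.
\item We construct commuting twisted translations whose joint eigenspaces are finite dimensional and permuted by the relevant group. This replaces the theorem on $2$-cohomology \cite[Theorem 4.1]{CIOS24}.
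\end{enumerate}
The result is already an induced representation of $G\times H$, so no separate passage from a finite index subgroup back to $G$ is required. Besides standard facts, we quote the normalizer dichotomies of Popa--Vaes and Ioana--Vaes, Popa's cocycle superrigidity theorem, and one lemma on Dehn filling. All are stated in Section \ref{prelim}, and all are also behind the proof in \cite{CL25}.

For Theorem \ref{B}, the argument of \cite{CL25} relies on the realization of prescribed outer automorphism groups from \cite{CIOS23b}. We instead write down groups having ICC extensions of every finite index.

Several ideas are borrowed. The general plan of locating the base, applying cocycle superrigidity, and then using property (T) of the whole extension is that of \cite{CIOS23a,CIOS23b,CIOS24,CL25}. The descent along a Dehn filling in step 1 is due to Chifan, Ioana and Kida \cite{CIK15}. The joint spectrum in step 2 is a coupling in the sense of measure equivalence, as used by Furman \cite{Fur99}. The second difference in step 3 is the comultiplication of \cite{IPV13,CIOS23a} in Fourier form, and our eigenvector argument plays the role of the triviality of symmetric $2$-cocycles \cite[Theorem 3.3]{IPV13}. Descriptions of finite index bimodules by commensurations and finite dimensional representations go back to Vaes \cite{Va08}; see also \cite{DV25}. Finally, a Rips construction was combined with cyclic filling in \cite[Section 2.3]{CIOS23a}.

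\section{Preliminaries}\label{prelim}

\subsection{Bifinite bimodules and induced representations}

Let $G,H$ be infinite ICC groups, $\M=\L(G)$ and $\Nn=\L(H)$. An $\M$-$\Nn$-bimodule $\Hh$ carries the unitary representation $(g,h)\xi=u_g\xi v_h^*$ of $G\times H$. We write $r_h\xi=\xi v_h^*$, and we regard $G$ and $H$ as subgroups of $G\times H$. The bimodule is \emph{bifinite} if its left and right dimensions are finite.

An embedding $\Theta:\M\to\Nn^t=p(\mathbb M_k(\mathbb C)\otimes\Nn)p$ gives the bimodule $\Hh=p(\mathbb C^k\otimes\ell^2H)$, and
\begin{equation}\label{dims}
\dim\Hh_\Nn=t,\qquad[\Nn^t:\Theta(\M)]=t\cdot\dim_\M\Hh .
\end{equation}
This is a bijection between virtual $*$-isomorphisms up to unitary conjugacy and nonzero bifinite bimodules up to isomorphism. Finite index subfactors have finite dimensional relative commutants, so a bifinite bimodule is a finite direct sum of irreducible ones.

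Recall that if a group permutes transitively the summands of an orthogonal decomposition, then the representation is induced from the stabilizer of one summand.

\begin{lem}\label{count}
Let $\Hh$ be a nonzero bifinite bimodule of the form $\Ind_\Gamma^{G\times H}\V$, where $\Gamma\leq G\times H$. For every subgroup $G_0\leq\Gamma\cap G$,
\begin{equation}\label{countf}
[H:\pr_H\Gamma]\cdot\dim_{\L(G_0)}\V=[\Gamma\cap G:G_0]\cdot\dim_\M\Hh .
\end{equation}
Moreover, $[H:\pr_H\Gamma]<\infty$. The same statements hold with $G$ and $H$ exchanged.
\end{lem}

\begin{proof}
Put $G_1=\Gamma\cap G$. The $G$-orbits in $(G\times H)/\Gamma$ are indexed by $H/\pr_H\Gamma$. Each contributes a left $\M$-module isomorphic to $\Ind_{G_1}^G\V$, of dimension $\dim_{\L(G_1)}\V>0$. Hence $\dim_\M\Hh=[H:\pr_H\Gamma]\dim_{\L(G_1)}\V$, and both factors are finite. Restriction from $G_1$ to $G_0$ multiplies dimension by $[G_1:G_0]$, whether or not this index is finite.
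\end{proof}

\subsection{Intertwining and normalizers}

Let $(\A,\tau)$ be a tracial von Neumann algebra, with von Neumann subalgebras $\A_0\subseteq\A$ and $\mathcal D\subseteq p\A p$. We write $\mathcal D\prec_\A\A_0$ if $pL^2(\A)$ contains a nonzero $\mathcal D$-$\A_0$-subbimodule of finite right dimension. By Popa's criterion \cite[Theorem 2.1]{Pop06}, this fails exactly when there are unitaries $a_j\in\mathcal D$ with $\|\mathbb E_{\A_0}(xa_jy)\|_2\to0$ for all $x,y\in\A$. The algebra $\mathcal D$ is \emph{amenable relative to} $\A_0$ if $\tau|_{p\A p}$ extends to a $\mathcal D$-central positive functional on $p\langle\A,e_{\A_0}\rangle p$.

We call a countable group $\Lambda$ \emph{admissible} if it is a non-elementary subgroup of a hyperbolic group, or a free product $\Lambda_1*\Lambda_2$ with $|\Lambda_1|\geq2$ and $|\Lambda_2|\geq3$. We use the following special cases of the normalizer dichotomies. The second improves a theorem of Ioana \cite{Ioa15}.

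\begin{thm}\label{dich}
Let $\Lambda$ be admissible, $\A$ a tracial von Neumann algebra and $\widetilde\A=\A\vt\L(\Lambda)$. Let $\mathcal D\subseteq p\widetilde\A p$ be abelian with $\mathcal D\nprec_{\widetilde\A}\A\otimes1$, and put $\mathcal F=\sN_{p\widetilde\A p}(\mathcal D)''$.
\begin{enumerate}
\item \emph{\cite[Theorem 1.4]{PV14}} If $\Lambda$ is a subgroup of a hyperbolic group, then $\mathcal F$ is amenable relative to $\A\otimes1$.
\item \emph{\cite[Theorem A]{Va14}} If $\Lambda=\Lambda_1*\Lambda_2$, then either $\mathcal F$ is amenable relative to $\A\otimes1$, or $\mathcal F\prec_{\widetilde\A}\A\vt\L(\Lambda_i)$ for some $i$.
\end{enumerate}
\end{thm}

\begin{cor}\label{functional}
In this setting, there is a subgroup $\Lambda_0<\Lambda$ such that $\Lambda/\Lambda_0$ has no $\Lambda$-invariant mean, together with a nonzero $\mathcal F$-central positive functional $\varphi$ on $p\langle\widetilde\A,e_{\A\vt\L(\Lambda_0)}\rangle p$ satisfying $\varphi\leq\tau$ on $p\widetilde\A p$.
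\end{cor}

\begin{proof}
In the relatively amenable case take $\Lambda_0=1$, noting that $\Lambda$ is nonamenable. Otherwise take $\Lambda_0=\Lambda_i$. The kernel of $\Lambda\to\Lambda_1\times\Lambda_2$ is a nonabelian free group acting freely on $\Lambda/\Lambda_0$, so there is no invariant mean. The intertwining gives a nonzero finite trace projection $f$ in the above corner of the basic construction which commutes with $\mathcal F$. On $p\widetilde\A p$, the functional $\Tr(f\,\cdot)$ has a density $y$ commuting with $\mathcal F$. Put $z=1_{[0,R]}(y)$ with $R$ large, and $\varphi(x)=R^{-1}\Tr(fzxz)$.
\end{proof}

\subsection{Wreath-like products and cocycle superrigidity}

The next statement is a group theoretic consequence of the Dehn filling theorems of \cite{Osi07,DGO17}.

\begin{thm}[{\cite[Lemma 3.31]{CIOS23b}}]\label{filling}
Let $D$ be a nonparabolic ICC property (T) subgroup of a finitely generated group which is hyperbolic relative to finitely many residually finite subgroups. Then $D$ has a normal subgroup $D_0$ such that $D/D_0$ is a non-elementary subgroup of a hyperbolic group, and $D_0$ is either trivial or a free product $D_1*D_2$ with $|D_1|\geq2$ and $|D_2|\geq3$.
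\end{thm}

For $G\in\WR(A,B\ca I)$ with $A$ abelian, let $X$ be the dual group of $A^{(I)}$, written additively and equipped with Haar measure. Then $\L(A^{(I)})=L^\infty(X)$, and conjugation induces an action of $B$ on $X$ by automorphisms. We view each $a\in A^{(I)}$ as a character of $X$.

\begin{lem}\label{basic}
If $B$ is ICC and $B\ca I$ has infinite orbits, then $G$ is ICC. If $G$ is as in Theorem \ref{A}, then $B\ca X$ is essentially free. In particular, $L^\infty(X)$ is maximal abelian in $\L(G)$.
\end{lem}

\begin{proof}
An element outside $A^{(I)}$ has infinitely many conjugates because its image in $B$ does. For a nontrivial element of $A^{(I)}$, the supports of its conjugates cover an infinite orbit. So $G$ is ICC.

Now let $G$ be as in Theorem \ref{A}, and let $B_0\lhd B$ be given by Theorem \ref{filling}. An amenable normal subgroup of $B$ meets $B_0$ trivially and has finite image in $B/B_0$. It is therefore finite, and trivial since $B$ is ICC. As $B\ca I$ is faithful, the elements moving only finitely many points form a locally finite normal subgroup. Thus every $b\neq1$ moves infinitely many points, and the subgroup $\{b(a)a^{-1}\mid a\in A^{(I)}\}$ is infinite. Its annihilator, which is the fixed point set of $b$ in $X$, is then null.
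\end{proof}

We use Popa's cocycle superrigidity theorem \cite{Pop07} in the following form. The action need not be faithful.

\begin{thm}[{\cite[Theorem 3.6]{CIOS23a}, \cite[Theorem 3.5]{CIOS24}}]\label{CS}
Let a countable property (T) group $\Lambda$ act on a countable set $I$ with infinite orbits. Let $\Lambda$ act on a product $\prod_{i\in I}X_i$ of copies of a standard probability space, preserving the measure, so that each $s\in\Lambda$ carries $L^\infty(X_i)$ onto $L^\infty(X_{si})$. Then every cocycle for this action with values in a countable group or a compact Lie group is cohomologous to a homomorphism.
\end{thm}

Suppose that $G$ is as in Theorem \ref{A}, and that a property (T) group acts on $X$ through a homomorphism onto a finite index subgroup of $B$. Then Theorem \ref{CS} applies to the diagonal actions on all powers $X^k$. These actions are ergodic, since each nontrivial character has an infinite orbit.

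\section{Virtual isomorphisms of property (T) wreath-like product factors}

In this section we prove Theorem \ref{A}, which follows quickly from its version for irreducible bimodules.

\begin{thm}\label{bimod}
Let $G$ and $H$ be as in Theorem \ref{A}. Every irreducible bifinite $\L(G)$-$\L(H)$-bimodule $\Hh$ has the form $\Ind_{\Gamma_0}^{G\times H}\V_0$, where $\V_0$ is finite dimensional and $\Gamma_0$ is the graph of an isomorphism between finite index subgroups of $G$ and $H$.
\end{thm}

\begin{proof}
Put $\M=\L(G)$, $\Nn=\L(H)$, $\P=\L(A^{(I)})=L^\infty(X)$ and $\Q=\L(C^{(J)})=L^\infty(Y)$. We identify $\M$ with its left action on $\Hh$ and put $t=\dim\Hh_\Nn$. For a subgroup $T\leq H$, define
$$\B_T=\{r_h\mid h\in T\}'\subseteq\mathbb B(\Hh)\qquad\text{and}\qquad\R_T=\P'\cap\B_T.$$
We write $\P\prec\L(T)$ if $\R_T$ contains a nonzero projection $f$ with $\dim(f\Hh)_{\L(T)}<\infty$. Clearly $\P\prec\L(H)$.

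The inclusion $\M\subseteq\B_H\cong\Nn^t$ has finite index, say $c^{-1}$. By \cite[Proposition 2.1]{PP86}, we have $\mathbb E_\M(x)\geq cx$ for all positive $x\in\B_H$. By normality, this inequality holds on the extended positive cone as well. For a projection $f\in\R_T$, the sum $\sum_{hT\in H/T}r_hfr_h^*$ belongs to that cone, dominates $f$ and commutes with $\P$. Since $\P'\cap\M=\P$, we obtain a measurable function
$$d_T(f)=\mathbb E_\M\Big(\sum_{hT\in H/T}r_hfr_h^*\Big):X\to[0,\infty].$$
The map $d_T$ is additive, and for every projection $z\in\P$ we have
\begin{equation}\label{density}
d_T(zf)=z\,d_T(f),\qquad d_T(f)\geq cf,\qquad t\int_Xd_T(f)=\dim(f\Hh)_{\L(T)}.
\end{equation}
To check the last identity, write $\Hh=p(\mathbb C^k\otimes\ell^2H)$. Both sides equal $\sum_{j}\sum_{hT}\langle f(e_j\otimes\delta_h),e_j\otimes\delta_h\rangle$.

We begin by finding corners in which $\P$ is maximal abelian.

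\begin{claim}\label{atom}
If $\P\prec\L(T)$, there is a nonzero projection $e\in\R_T$ with $\dim(e\Hh)_{\L(T)}<\infty$ and $e\R_Te=\P e$.
\end{claim}

\noindent\emph{Proof of Claim \ref{atom}.}
Let $\theta$ be the infimum of $\|d_T(f)\|_\infty$ over the nonzero projections $f\in\R_T$. By \eqref{density}, $\theta\geq c$. By hypothesis some $d_T(f)$ is nonzero and integrable, and cutting $f$ by a spectral projection of $d_T(f)$ shows that $\theta<\infty$. Cutting by spectral projections also shows that every $d_T(f)$ is at least $\theta$ on its support.

Choose $e\neq0$ with $\|d_T(e)\|_\infty<2\theta$. Then $e\Hh$ has finite dimension over $\L(T)$. If $f\leq e$ is a projection in $\R_T$, the functions $d_T(f)$ and $d_T(e-f)$ must have disjoint supports. Let $z\in\P$ be the support of $d_T(f)$. By \eqref{density}, $(1-z)f=0$ and $z(e-f)=0$, so $f=ze$. Hence $e\R_Te=\P e$. $\hfill\blacksquare$

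\begin{claim}\label{descent}
Let $T_0\lhd T\leq H$ with $\Lambda=T/T_0$ admissible. If $\P\prec\L(T)$, then $\P\prec\L(T_0)$.
\end{claim}

\noindent\emph{Proof of Claim \ref{descent}.}
Take $e$ as in Claim \ref{atom}. After cutting $e$ by a central projection of $\B_T$, we may assume that $\K=e\Hh$ is finitely generated over $\L(T)$. Then, for some $k$ and some projection $q$ in $\A=\mathbb M_k(\mathbb C)\otimes\L(T)$, we can identify $\K$ with the $L^2$-closure of $q\A e_{11}$, and $e\B_Te$ with $q\A q$. The subalgebra $\P e\subseteq q\A q$ is maximal abelian.

Put $\mathcal E=\R_T\vee\M$ and $\Ss=e\mathcal Ee$. Since the $u_g$ normalize $\R_T$, the elements $x=eyu_ge$, with $y\in\R_T$ and $g\in G$, span a weakly dense subspace of $\Ss$. They satisfy $xa=(u_gau_g^*)x$ for $a\in\P$. Hence $x^*x,xx^*\in e\R_Te=\P e$, and the polar part $w$ of $x$ satisfies $w\P w^*=\P ww^*$. Such a partial isometry lies in $\sN_{q\A q}(\P e)''$. Indeed, $w^*w$ is a sum of projections $z\in\P e$ for which either $wz$ commutes with $\P e$, or $z\perp wzw^*$. In the first case $wz\in\P e$. In the second, $wz+zw^*+(e-z-wzw^*)$ is a normalizing unitary. Thus
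$$\Ss\subseteq\sN_{q\A q}(\P e)''.$$
The commutant of $\Ss$ on $\K$ is $\mathcal E'e$, and it contains $r_he$ for $h\in T$. It is finite, because $\mathcal E'\subseteq\M'$ and $\dim_\M\Hh<\infty$. Fix a faithful tracial state $\tr$ on it.

Suppose that $\P\nprec\L(T_0)$. Then $\P e\nprec_\A\A_0$, where $\A_0=\mathbb M_k(\mathbb C)\otimes\L(T_0)$. So there are unitaries $a_j\in\P e$ with $\|\mathbb E_{\A_0}(a_jv_h^*)\|_2\to0$ for all $h\in T$. Let $\bar h\in\Lambda$ be the image of $h$, and consider the trace preserving embedding
$$\Delta:\A\to\A\vt\L(\Lambda),\qquad\Delta(xv_h)=xv_h\otimes\lambda_{\bar h}\quad(x\in\mathbb M_k(\mathbb C),\ h\in T).$$
The Fourier coefficient of $\Delta(a_j)$ at $\lambda_{\bar h}$ is $\mathbb E_{\A_0}(a_jv_h^*)v_h$, which tends to $0$ in $\|\cdot\|_2$. Hence $\Delta(\P e)\nprec\A\otimes1$. Corollary \ref{functional} provides a subgroup $\Lambda_0$ and a $\Delta(\Ss)$-central functional $\varphi$.

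The basic construction in that corollary contains $1\otimes\ell^\infty(\Lambda/\Lambda_0)$. For $f\in\ell^\infty(\Lambda/\Lambda_0)$ and $\xi,\eta\in q\A e_{11}$, set
$$\langle\Psi(f)\xi,\eta\rangle=\varphi\big(\Delta(\xi)(1\otimes f)\Delta(\eta)^*\big).$$
If $f\geq0$, then $0\leq\langle\Psi(f)\xi,\xi\rangle\leq\|f\|_\infty\tau(\xi\xi^*)$. So $\Psi$ is a well defined positive map into $\mathbb B(\K)$. Also $\Psi(1)\neq0$, since $q=\sum_j(qe_{j1})(qe_{j1})^*$ and $\varphi\neq0$. Centrality of $\varphi$ shows that $\Psi(f)$ commutes with $\Ss$. Replacing $\xi,\eta$ by $\xi v_h,\eta v_h$ gives $\Psi(\bar h\cdot f)=r_h\Psi(f)r_h^*$ for $h\in T$. Therefore $\tr\circ\Psi$ is a nonzero $\Lambda$-invariant positive functional on $\ell^\infty(\Lambda/\Lambda_0)$. This contradicts the choice of $\Lambda_0$. $\hfill\blacksquare$

\medskip
Let $T\lhd H$ be the preimage of the subgroup $D_0$ of Theorem \ref{filling}. Applying Claim \ref{descent} to $T\lhd H$, and then to $C^{(J)}\lhd T$ if $D_0\neq1$, we obtain $\P\prec\L(C^{(J)})$. We next analyze the joint spectrum of $\P$ and $\Q$.

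\begin{claim}\label{coupling}
We have $\Hh=\Ind_\Gamma^{G\times H}\V$, where $A^{(I)}\times C^{(J)}\leq\Gamma\leq G\times H$ and, for some $n\in\mathbb N$, the space $\V$ is isomorphic to $L^2(X)\otimes\mathbb C^n$ as a $\P$-module.
\end{claim}

\noindent\emph{Proof of Claim \ref{coupling}.}
Let $\Z$ be the abelian von Neumann algebra generated by the left action of $\P$ and the right action of $\Q$. Then $\Z'=\R_{C^{(J)}}$. By the spectral theorem, $\Z=L^\infty(X\times Y,\nu)$ for a probability measure $\nu$ whose marginals are equivalent to the Haar measures. The group $G\times H$ normalizes $\Z$ and induces the product action of $B\times D$ on $X\times Y$. This action is ergodic for $\nu$, because $\Hh$ is irreducible. In particular, $\Z$ has constant multiplicity $n\in\mathbb N\cup\{\infty\}$ on $\Hh$.

Claim \ref{atom} gives a nonzero projection $e\in\Z'$ with $\Z e=\P e$. Its central support $z\in\Z$ satisfies $\Z z=\P z$. Thus $z$ is the indicator function of the graph of a measurable map $X_0\to Y$, where $X_0\subseteq X$ is non-null, and we may choose $X_0$ so that $\nu$ on this graph is equivalent to Haar measure on $X_0$. By ergodicity, $\nu$ is carried by the union $\Omega$ of the countably many translates of the graph. Hence the fibres $\Omega_x\subseteq Y$ are countable, and $\nu$ is equivalent to the integral over $X$ of their counting measures.

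By Lemma \ref{basic} applied to $H$, the group $D$ acts freely on almost every $\Omega_x$. The number $l$ of its orbits in $\Omega_x$ is $B$-invariant, hence constant. Choose orbit representatives measurably, for instance by enumerating the translated graphs. This gives a $D$-equivariant identification over $X$,
$$\Omega=X\times\Sigma,$$
where $\Sigma$ is a free $D$-set with $l$ orbits. Accordingly, $\Hh=L^2(X)\otimes\ell^2(\Sigma)\otimes\mathbb C^n$ as a $\Z$-module.

We show that $l$ and $n$ are finite. Let $\omega$ run over representatives of the $D$-orbits in $\Sigma$, and $e_j$ over the basis of $\mathbb C^n$. The subspace $L^2(X)\otimes\delta_\omega\otimes e_j$ is $\Z$-invariant, and its translates under $H\setminus C^{(J)}$ lie over other points of $D\omega$. So these subspaces generate $ln$ mutually orthogonal $\P$-$\Nn$-subbimodules, on each of which $\P$ acts faithfully. If $f\in\R_H$ is the projection onto one of them, then $\mathbb E_\M(f)\in\P$ and $\mathbb E_\M(f)\geq cf$. Faithfulness gives $\mathbb E_\M(f)\geq c1$. Summing, we get $ln\leq c^{-1}$.

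The action of $B$ on $\Omega$ commutes with that of $D$. It therefore has the form $b(x,\omega)=(bx,\beta(b,x)\omega)$, where $\beta$ is a cocycle with values in the automorphism group of the $D$-set $\Sigma$. This group is $D^l\rtimes S_l$, so it is countable. By Theorem \ref{CS}, after changing the identification $\Omega=X\times\Sigma$ we may assume that $\beta$ does not depend on $x$. Then $G\times H$ permutes the spectral subspaces of the sets $X\times\{\omega\}$, $\omega\in\Sigma$. It does so transitively, by irreducibility. Let $\V$ be one of these subspaces and $\Gamma$ its stabilizer. $\hfill\blacksquare$

\medskip
By Lemma \ref{count}, both projections of $\Gamma$ have finite index. Since $\dim_\P\V=n$ is finite, \eqref{countf} also gives $[\Gamma\cap G:A^{(I)}]<\infty$. Thus $\Gamma/A^{(I)}$ maps with finite kernel onto a finite index subgroup of $H$, and so it has property (T). It acts on $X$ through a finite index subgroup of $B$, so Theorem \ref{CS} applies to its actions on the powers of $X$.

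\begin{claim}\label{eigen}
The representation $\sigma$ of $\Gamma$ on $\V$ is induced from an $n$-dimensional representation of a subgroup.
\end{claim}

\noindent\emph{Proof of Claim \ref{eigen}.}
Since $\sigma$ implements the action of $\Gamma$ on $\P$, we can write
$$(\sigma(s)\eta)(x)=w_s(x)\eta(s^{-1}x),\qquad w_{ss'}(x)=w_s(x)w_{s'}(s^{-1}x),$$
with $w_s:X\to\sU_n(\mathbb C)$ measurable. For $a\in A^{(I)}$ we have $w_a(x)=a(x)1$. Modulo scalars, $w$ is therefore a cocycle of $\Gamma/A^{(I)}$ with values in $PU(n)$. By Theorem \ref{CS}, after conjugating $\sigma$ by a measurable map $X\to\sU_n(\mathbb C)$, each $w_s$ is a scalar function times a constant matrix.

The group
$$\widetilde\Gamma=\{(s,R)\in\Gamma\times SU(n)\mid w_s(x)\in\mathbb TR\text{ for a.e. }x\}$$
is an extension of $\Gamma$ by a cyclic group of order $n$. It contains $A^{(I)}=A^{(I)}\times\{1\}$ as a normal subgroup, and $\widetilde\Gamma/A^{(I)}$ has property (T). The functions $\zeta_{(s,R)}=w_sR^{-1}$ form a scalar cocycle of $\widetilde\Gamma$. Let $\sigma_0$ be the corresponding representation on $L^2(X)$, so that $\sigma(s)=\sigma_0(s,R)\otimes R$.

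It suffices to find a measurable $\xi:X\to\mathbb T$ such that $\sigma_0$ permutes the lines $\mathbb Ca\xi$, $a\in A^{(I)}$. Indeed, $\Gamma$ then permutes the summands of $\V=\bigoplus_a(\mathbb Ca\xi\otimes\mathbb C^n)$, and $A^{(I)}$ permutes them transitively. From now on, $s$ denotes an element of $\widetilde\Gamma$.

Since $\widetilde\Gamma$ acts on $X$ by group automorphisms, $\zeta_s(x+y)\zeta_s(x)^{-1}\zeta_s(y)^{-1}$ is a cocycle for its action on $X^2$. It is trivial on $A^{(I)}$, because $\zeta_a=a$ is a character. So it descends to $\widetilde\Gamma/A^{(I)}$. Theorem \ref{CS} gives a character $\chi$ of $\widetilde\Gamma$ and a measurable $F:X^2\to\mathbb T$ such that
$$\zeta_s(x+y)F(x,y)=\chi(s)\zeta_s(x)\zeta_s(y)F(s^{-1}x,s^{-1}y)\quad\text{a.e.}$$
In terms of the unitaries $(U_y\eta)(x)=F(x,y)\eta(x+y)$ on $L^2(X)$, this identity says that
\begin{equation}\label{weyl}
\sigma_0(s)^*U_y\,\sigma_0(s)=\chi(s)\zeta_s(y)\,U_{s^{-1}y}\quad\text{for a.e. }y.
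\end{equation}

We show that these unitaries commute. The commutator $U_yU_zU_y^*U_z^*$ is multiplication by the function
$$\varepsilon(x,y,z)=\frac{F(x,y)F(x+y,z)}{F(x,z)F(x+z,y)}$$
of $x$. The scalars in \eqref{weyl} cancel in a commutator, so $\varepsilon$ is invariant under the diagonal action on $X^3$. By ergodicity, $\varepsilon$ is a constant. Let $\mathcal U$ be the essential range of $y\mapsto U_y$ in the Polish group $\sU(L^2(X))$. By continuity, $UU'=\varepsilon U'U$ for all $U,U'\in\mathcal U$. Taking $U=U'$ gives $\varepsilon=1$.

Thus $\mathcal U''$ is abelian. It contains $\int_XU_y\,dy$, the integral operator with kernel $F(x,x'-x)$, which is a nonzero Hilbert--Schmidt operator. Being normal, this operator has a nonzero finite dimensional eigenspace, and that eigenspace contains a common eigenvector $\xi$ of $\mathcal U$. Write $U_y\xi=\psi(y)\xi$ for a.e.\ $y$. Then $|\xi(x+y)|=|\xi(x)|$ a.e., so we may assume $|\xi|=1$.

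The functions $a\xi$, $a\in A^{(I)}$, now form an orthonormal basis of $L^2(X)$, and
$$U_y(a\xi)=a(y)\psi(y)\,a\xi\quad\text{for a.e. }y.$$
The eigenvalue functions $a\psi$ are pairwise distinct in $L^\infty(X)$. Hence every vector which is an eigenvector of almost every $U_y$ is a multiple of some $a\xi$. By \eqref{weyl}, $\sigma_0(s)$ preserves the set of such vectors, so it permutes the lines $\mathbb Ca\xi$. $\hfill\blacksquare$

\medskip
By induction in stages, $\Hh=\Ind_{\Gamma_0}^{G\times H}\V_0$ with $\V_0$ finite dimensional. Apply Lemma \ref{count} with the trivial subgroup as $G_0$, and symmetrically. It follows that both projections of $\Gamma_0$ have finite index, and that $\Gamma_0\cap G$ and $\Gamma_0\cap H$ are finite. These finite groups are normalized by $\pr_G\Gamma_0$ and $\pr_H\Gamma_0$ respectively. They are trivial because $G$ and $H$ are ICC. Hence $\Gamma_0$ is the graph of an isomorphism $\pr_G\Gamma_0\to\pr_H\Gamma_0$.
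\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The bimodule of $\Theta$ is a finite direct sum of irreducible bifinite bimodules. By Theorem \ref{bimod}, each is induced from the graph $\Gamma_0$ of an injective homomorphism $\gamma:K\to H$, where $K$ and $\gamma(K)$ have finite index. The graph acts on $\V_0=\mathbb C^s$ through a unitary representation $\rho$ of $K$.

The map $\delta_h\otimes\xi\mapsto\xi v_h$ identifies $\ell^2H\otimes\V_0$ with $\Ind_{\Gamma_0}^{K\times H}\V_0$. For $g\in K$ we have $u_g\xi v_h=(\rho(g)\xi)v_{\gamma(g)h}$, so $K$ acts by $\pi_{\gamma,\rho}$. Inducing to $G\times H$ gives the bimodule of $\Ind_K^G(\pi_{\gamma,\rho})$. By \eqref{countf}, its right dimension is $s[G:K]$ and its left dimension is $s[H:\gamma(K)]$. Summing over the irreducible summands and using \eqref{dims} gives the two numerical formulas, and in particular $t\in\mathbb N$. The isomorphism of bimodules gives the unitary $w$.
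\end{proof}

\section{Factors whose Jones index set is $\mathbb N$}

In this section we construct the groups of Theorem \ref{B}, using the following two results.

\begin{thm}[{\cite[Theorem 1.1]{OW07}}]\label{rips}
Every finitely presented group is a quotient $E/N$, where $E$ is torsion-free hyperbolic and $N\neq1$ has property (T).
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{CIOS23a}}]\label{cyclic}
Let $E$ be a torsion-free hyperbolic group and $1\neq h\in E$. For all large $k$, the normal closure $R$ of $h^k$ has the following properties. The group $E/R$ is hyperbolic and ICC, and $E/[R,R]\in\WR(\mathbb Z,E/R\ca I)$ for a transitive action with finite stabilizers.
\end{thm}

\begin{prop}\label{groups}
There is a continuum of pairwise non-isomorphic groups satisfying the hypotheses of Theorem \ref{A}, each of which is, for every $n\in\mathbb N$, a subgroup of index $n$ in an ICC group.
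\end{prop}

\begin{proof}
Thompson's group $V$ is finitely presented and contains every finite group \cite{CFP96}. Write $V\times\mathbb Z=E/N$ as in Theorem \ref{rips}, and apply Theorem \ref{cyclic} to some $1\neq h\in N$. Then $R\leq N$. Put $W=E/[R,R]$, $\overline E=E/R$ and $B=N/R\lhd\overline E$.

The group $N/[R,R]$ has property (T) and is an extension of $B$ by the infinite abelian group $\mathbb Z^{(I)}$. So $B$ is nonamenable, and hence a non-elementary subgroup of $\overline E$. Choose $b_1,b_2\in B$ freely generating a free group. An element of $\overline E$ with finitely many $B$-conjugates commutes with nontrivial powers of $b_1$ and $b_2$. It therefore lies in the intersection of the maximal elementary subgroups containing $b_1$ and $b_2$, which is finite. Such elements thus form a finite normal subgroup of the ICC group $\overline E$, which must be trivial. Consequently, every group between $B$ and $\overline E$ is ICC.

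Let $\ell:\overline E\to\mathbb Z$ be the second coordinate of the map onto $V\times\mathbb Z$. It vanishes on the finite stabilizers of $\overline E\ca I$. Fixing $i_0\in I$, we obtain a surjection $I\to\mathbb Z$, $gi_0\mapsto\ell(g)$. For a nonempty set $Z\subseteq\mathbb Z$, let $I_Z\subseteq I$ be its preimage. This set is invariant under $\ker\ell$. For a finite subgroup $F\leq V$, let $W_F\leq W$ and $B_F\leq\overline E$ be the preimages of $F\times\{0\}$, and put
$$G_{Z,F}=W_F/\mathbb Z^{(I\setminus I_Z)}\in\WR(\mathbb Z,B_F\ca I_Z).$$
The group $B_F$ is infinite and ICC, and its action on $I_Z$ has finite stabilizers. So the action is faithful with infinite orbits, and $G_{Z,F}$ is ICC by Lemma \ref{basic}.

The group $G_Z=G_{Z,\{1\}}$ has index $|F|$ in $G_{Z,F}$. It is a quotient of $N$, so it has property (T). Its acting group $B$ is an infinite ICC subgroup of $\overline E$, which is hyperbolic relative to the trivial subgroup. Hence $G_Z$ satisfies the hypotheses of Theorem \ref{A}.

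Finally, different sets $Z$ give different kernels of $N\to G_Z$. As $N$ is finitely generated, it has only countably many homomorphisms to a given countable group. So each isomorphism class occurs for only countably many $Z$, and a continuum of classes occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $(G_j)$ be the groups of Proposition \ref{groups}, and put $\M=\L(G_j)$.

If $\M_0\subseteq\M$ is a subfactor of finite index $t$, then $\M\subseteq\langle\M,e_{\M_0}\rangle\cong\M_0^t\subseteq\M^t$ is a virtual $*$-isomorphism. Theorem \ref{A} gives $t\in\mathbb N$.

Conversely, given $n\in\mathbb N$, let $\widetilde G$ be an ICC group containing $G_j$ with index $n$. Every nontrivial element of $\widetilde G$ has infinitely many $G_j$-conjugates, so $\M\subseteq\L(\widetilde G)$ is irreducible of index $n$. The downward basic construction \cite{Jon83} yields a subfactor $\M_0\subseteq\M$ of index $n$ with $\M_0'\cap\M$ anti-isomorphic to $\M'\cap\L(\widetilde G)=\mathbb C$. Thus $\mathscr I(\M)=\mathbb N$, and every value is attained by an irreducible subfactor.

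If $\L(G_j)\cong\L(G_{j'})^t$, the index formula of Theorem \ref{A} reads $1=t\sum_is_i[G_{j'}:\gamma_i(K_i)]$, where $t=\sum_is_i[G_j:K_i]$. This forces $m=1$, $K_1=G_j$ and $\gamma_1(K_1)=G_{j'}$. So $G_j\cong G_{j'}$, and $j=j'$.
\end{proof}

\end{document}
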